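\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{{\LARGE The full reach of the mapping function approach: auxiliary equations of any degree solvable in closed form}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all polynomials $P$ with simple roots, of any degree, for which
$(dF/ds)^2=P(F)$ has a nonconstant closed-form solution. Closed form allows any
finite combination of radicals, quadratures, exponentials and elliptic functions.
Every such equation of degree at least five comes from the Weierstrass equation
through mappings of degree at most four, Chebyshev polynomials, and one exceptional
family of mappings of degree nine. We compute this family. It gives equations of
degrees ten and eighteen which the other mappings cannot produce, and we solve them
by radicals in the Weierstrass function. We also show that real equations never
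involve the exceptional family, and that the even sextic is the only potential of
degree above four which is solvable in closed form at infinitely many energies.
\end{abstract}

Travelling waves of the nonlinear Klein-Gordon, Camassa-Holm and
Benjamin-Bona-Mahony equations are often built from solutions of an auxiliary equation
\begin{equation}
\left( \frac{dF}{ds}\right) ^{2}=P(F),\qquad \deg P=N.  \label{aux}
\end{equation}
Cases with $N\le 6$ were treated by Yomba \cite{yomba} and Nickel \cite{nickel}.
De Souza Dutra, Hott and Bellotti \cite{dhb} recovered them from the Weierstrass
equation by translations and powers, and reached a family with $N=10$. Other solvable
cases come from the classical reductions of hyperelliptic integrals by Jacobi, Hermite,
Goursat and Bolza (see \cite{krazer}, and \cite{combot} for algorithms), and from
Chebyshev polynomials \cite{bazeia,rs}.

Less is known about which equations are \emph{not} solvable. Autonomous equations fall
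into four types \cite{npt}, one of which consists of the pullbacks of the Weierstrass
equation, but this does not say which $P$ admit explicit solutions. The closest
classification that we know is due to Pillai \cite{pillai}. Using monodromy groups,
as Ritt did \cite{ritt}, he finds the orbits expressible by radicals in a family where
$P$ is $1-F^2$ times a square and the quadrature is elementary. Here we settle the
case of simple roots, for every $N$ and with no symmetry assumed. We first describe
the mappings, including an exceptional one, and then prove that there are no others.

We start with a rule which governs all mappings. If $z=R(F)$ with $R$ rational, the
equation $(z')^2=\Omega(z)$ becomes (\ref{aux}) with
\begin{equation}
P=R^{*}\Omega:=\frac{\Omega(R(x))}{R'(x)^2}.  \label{pull}
\end{equation}
Define the \emph{weight} $\nu_P(x)$ as $2$ plus the order of the quadratic
differential $dx^2/P$ at $x$. It is $1$ at a simple root, $2$ at a finite point which
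is not a root, and $N-2$ at infinity. If $R$ has local degree $e$ at $x$, then
\begin{equation}
\nu_P(x)=e\,\nu_\Omega(R(x)).  \label{weight}
\end{equation}
All weights of a nondegenerate Weierstrass equation are positive, while a multiple
root has weight at most zero. Assuming simple roots therefore loses no equation which
is algebraically related to a nondegenerate Weierstrass equation.

Let $\Omega$ have simple roots and degree at least three, and let $R$ have a pole of
order $m\ge1$ at infinity. By (\ref{weight}), $R^*\Omega$ is a polynomial with simple
roots exactly when the following two conditions hold.
\begin{itemize}
\item[(A1)] Each finite zero of $R'$ is simple, and $R$ sends it to a root of $\Omega$.
\item[(A2)] The finite poles of $R$ are at most double if $\deg\Omega=3$, are simple
if $\deg\Omega=4$, and are absent if $\deg\Omega\ge5$.
\end{itemize}
The degrees are then related by
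\begin{equation}
N-2=m\,(\deg\Omega-2).  \label{deg}
\end{equation}

For instance, $z=1/\wp$ has $\Omega=4z-g_2z^3-g_3z^4$. For $R=(k+x^2)^2$, condition
(A1) requires $g_3=(4-g_2k^4)/k^6$, and we recover the tenth degree equation of
\cite{dhb}. The Chebyshev polynomials satisfy $n^2(T_n^2-1)=(x^2-1)T_n'^2$, and so give
\begin{equation}
P=c\,(x^2-1)(T_n(x)-a_1),\qquad P=c\,(x^2-1)(T_n(x)-a_1)(T_n(x)-a_2).  \label{cheb}
\end{equation}
These are solved by $F=\cos(\frac1n\arccos z(s))$ with $z$ elliptic, so every degree
occurs. For odd $n$ the first family is, in another coordinate, that of
Rubinstein-Salzedo \cite{rs}.

We now come to the exceptional mapping. Put
\begin{equation*}
\epsilon=\pm i\sqrt2,\qquad \rho=1+\epsilon,\qquad \bar\rho=1-\epsilon,
\end{equation*}
so that $\rho\bar\rho=3$, $\rho^2=2\epsilon-1$ and $\rho^3=\epsilon-5$. For parameters
$h$ and $b\neq0$, let $\gamma=x^2-\rho^2hx-\rho h^2$ and
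\begin{align}
S(x)={}&x(x-\rho^2h)\gamma^3
+\rho b\,x\gamma\left[4x^2+(4-11\epsilon)hx-(13+4\epsilon)h^2\right] \notag\\
&+\rho b^2\left[(3+4\epsilon)x^2+(13-2\epsilon)hx-(1+4\epsilon)h^2\right]-\frac{b^3}{x}.
\label{S}
\end{align}
This function has degree nine, with poles of orders eight and one. To invert it, define
\begin{align}
C(x,w)&=x^3-\rho(w+\rho h)x^2
+\Big(-\bar\rho w^2+\epsilon\rho hw-\rho h^2+\frac bw\Big)x+w^3, \label{C}\\
Z(v)&=v^4-\rho h^2v^3-\epsilon\rho^3hb\,v^2+\rho^3b\,(b-\bar\rho h^3)\,v. \label{Z}
\end{align}
With $a=\rho h$, let $w_1,w_2,w_3$ be the solutions of
\begin{equation}
v=w^2-aw+\frac bw . \label{v}
\end{equation}
Then
\begin{equation}
C(x,w_1)\,C(x,w_2)\,C(x,w_3)=x\left(S(x)-Z(v)\right). \label{norm}
\end{equation}
Indeed, (\ref{v}) reduces $C$ to $c_2w^2+c_1w+c_0$, where
\begin{equation*}
c_2=\rho(h+\epsilon x),\qquad c_1=v-\rho x(x-\rho h),\qquad c_0=x(\gamma+v)-b .
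\end{equation*}
The elementary symmetric functions of the $w_i$ are $a,-v,-b$, so the product is
\begin{align*}
&c_0^3+ac_0^2c_1+(a^2+2v)c_0^2c_2-vc_0c_1^2+(3b-av)c_0c_1c_2\\
&\qquad+(v^2+2ab)c_0c_2^2-bc_1^3-abc_1^2c_2+bvc_1c_2^2+b^2c_2^3 .
\end{align*}
On expanding with $\epsilon^2=-2$, the terms free of $v$ give $xS(x)$ and the others
give $-xZ(v)$. Thus $S(F)=z$ is solved by radicals in three steps: the quartic
$Z(v)=z$, the cubic (\ref{v}), and the cubic $C(F,w)=0$.

To find the corresponding equations, let $u_1,u_2,u_3$ be the roots of
$2u^3-au^2-b$, which are the critical points of (\ref{v}), and put $z_i=Z(v(u_i))$.
By (\ref{norm}),
\begin{equation*}
x\,(S(x)-z_i)=C(x,u_i)^2\,C(x,a-2u_i).
\end{equation*}
Hence $C(x,u_i)$ divides the ninth degree polynomial $x^2S'$. When the $z_i$ are
distinct these three cubics are coprime, so $x^2S'=8\prod_i C(x,u_i)$. Taking
$\Omega=64\prod_i(z-z_i)$ in (\ref{pull}), we obtain the solvable equation
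\begin{equation}
\left(\frac{dF}{ds}\right)^2=F\prod_{i=1}^3C(F,a-2u_i). \label{ten}
\end{equation}
A fourth factor $z-z_4$ in $\Omega$ multiplies the right side by $S(F)-z_4$ and gives
a polynomial of degree $18$. For $h=0$ and $b=2$, equation (\ref{ten}) reads
\begin{equation}
\left(\frac{dF}{ds}\right)^2=F^{10}+14(1+\epsilon)F^7+(124\epsilon-77)F^4-512F,
\label{example}
\end{equation}
and its solutions are given by
\begin{gather*}
v^4+4\rho^3v=\wp\big(4(s-s_0);\,0,\,4(21+12\epsilon)^3\big),\qquad w^3-vw+2=0,\\
F^3-\rho wF^2+(2/w-\bar\rho w^2)F+w^3=0 .
\end{gather*}
Here the $z_i$ are $21+12\epsilon$ times the cube roots of unity. The right side of
(\ref{example}) is $F$ times a cubic in $y=F^3$. Modulo $3$, with $\epsilon\equiv1$,
this cubic is $y^3+y^2+2y+1$, which is separable. So (\ref{example}) has simple
roots, and therefore so does (\ref{ten}) for generic $h,b$.

We can now state that the list is complete. A function is of \emph{closed form} if it
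lies at the top of a tower $\mathbb C=K_0\subset\dots\subset K_t$ of fields of
meromorphic functions on a disc, where $K_{j+1}=K_j(\theta,\theta')$ and, for some
$\varphi\in K_j$,
\begin{equation}
\theta'=\varphi,\qquad\text{or}\qquad\theta'=\varphi\theta,\qquad\text{or}\qquad
\theta'^2=\varphi^2(4\theta^3-g_2\theta-g_3). \label{tower}
\end{equation}
The constants $g_2,g_3$ satisfy $g_2^3\ne27g_3^2$ and may change at each step. The
second kind of step includes radicals. The class thus contains the elementary
functions, the elliptic functions and their inverses, nested in any way.

\medskip\noindent\textbf{Theorem.} \emph{Let $P\in\mathbb C[x]$ have simple roots and
degree $N\ge5$. Equation (\ref{aux}) has a nonconstant closed-form solution if and
only if there is a chain $P_0,P_1,\dots,P_r=P$ of polynomials with simple roots, with}
\begin{equation*}
\deg P_0\in\{3,4\},\qquad \deg P_1\ge5,\qquad P_j=R_j^*P_{j-1},\qquad R_j(\infty)=\infty,
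\end{equation*}
\emph{such that, up to affine maps on either side,}
\begin{itemize}
\item[(a)] \emph{$R_1$ is a rational function of degree at most four, a Chebyshev
polynomial, or one of the functions $S$ in (\ref{S});}
\item[(b)] \emph{each of $R_2,\dots,R_r$ is a polynomial of degree at most four or a
Chebyshev polynomial.}
\end{itemize}
\emph{In that case every nonconstant solution is expressible by radicals in one
Weierstrass function $\wp(s-s_0)$.}
\medskip

Sufficiency is immediate. The function $R_1\circ\dots\circ R_r(F)$ solves
$(z')^2=P_0(z)$, so it is a M\"obius transform of a Weierstrass function, and each
$R_j$ is invertible by radicals. We prove necessity in four steps.

\medskip
\emph{First, we show that a closed-form solution forces $P=R^*\Omega$, where $\Omega$
is a cubic with simple roots and $R$ has solvable monodromy group.} The comparison of
differentials used here goes back to Rosenlicht \cite{rosenlicht}; see also \cite{npt}.

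We work in an algebraic closure of $K_t$, whose field of constants is $\mathbb C$.
Each step (\ref{tower}) adjoins a point $\xi$ of a group $\Gamma$, which is the
additive group, the multiplicative group or an elliptic curve. The logarithmic
derivative of $\xi$, taken with respect to the invariant differential $\eta$ of
$\Gamma$, is $\varphi$. Let $M\supset K_j$ be a differential field. If $\xi$ is
transcendental over $M$, then $M$ is algebraically closed in $M(\xi)$. If $\xi$ is
algebraic, its conjugates have the same logarithmic derivative and so differ from it
by points of $\Gamma(\mathbb C)$. In that case $M(\xi)/M$ is abelian.

Let $i$ be the last index for which $F$ is transcendental over $K_i$. Let $K$ be the
algebraic closure of $K_i$, and let $\xi$ be the point adjoined next. Then
$K(\xi,F,F')$ is the function field of a curve $Y$ over $K$. This curve covers both
the completion of $\Gamma$ and the curve $X:y^2=P(x)$. The derivation acts on the
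differentials of $Y$ by $D(f\,dg)=f'\,dg+f\,d(g')$ \cite[Section 4.1]{npt}. By
(\ref{aux}) and (\ref{tower}), it annihilates both $\omega=dF/F'$ and $\xi^*\eta$.
Their ratio is therefore a nonzero constant, and we rescale $\eta$ so that
$\omega=\xi^*\eta$. Since $\omega$ has no poles, $\Gamma$ is an elliptic curve.

Let $n$ be the degree of $Y\to X$. Summing $\xi$ over the fibres gives a morphism
$\pi:X\to\Gamma$ with $\pi^*\eta=n\omega$. Translate $\pi$ so that it sends a
Weierstrass point to zero. It is then defined over $\mathbb C$, because homomorphisms
from the Jacobian of $X$ to $\Gamma$ do not change under extension of algebraically
closed fields. It is also odd under $y\mapsto-y$, as $\omega$ is. Hence its
$\wp$-coordinate is a rational function $R(x)$, and $P=R^*\Omega$ with $\Omega$ a
multiple of the Weierstrass cubic.

Put $z=R(F)$. The morphism $\pi-n\xi$ on $Y$ has zero differential, so it is a point
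of $\Gamma(K)$. Thus $K(\xi)$ is an abelian extension of a quadratic extension of
$K(z)$. For $j>i$, let $A_j$ be the field of elements of $KK_j$ which are algebraic
over $K(z)$, so that $A_{i+1}=K(\xi)$. A transcendental step gives $A_{j+1}=A_j$. In an
algebraic step the abelian Galois group preserves $A_{j+1}$ and has fixed field $A_j$
there. Since $F\in A_t$, the equation $R(x)=z$ has solvable Galois group over $K(z)$.
This group is the monodromy group of $R$.

\medskip
\emph{Second, we split $R$ into a chain.} Write it as a composition of indecomposable
rational functions. Each has solvable monodromy. By M\"obius changes of $z$ and of the
intermediate variables, we make each factor fix infinity. This may turn $\Omega$ into
a quartic with simple roots.

A finite point of an intermediate sphere has only finite preimages $x$, so its weight
is $1$ or $2$ by (\ref{weight}). Hence every intermediate equation has a polynomial
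right side with simple roots. By (\ref{deg}) their degrees do not decrease as we go
from $\Omega$ to $P$. We call $P_0$ the last one of degree at most four and discard
those before it.

By (A2), $R_2,\dots,R_r$ are polynomials. Ritt \cite{ritt} proved that an
indecomposable polynomial of degree at least five with solvable monodromy is a power
or a Chebyshev polynomial, up to affine maps. Powers violate (A1). This proves (b),
and also (a) when $R_1$ is a polynomial.

\medskip
\emph{Third, suppose that $R_1$ has degree $d\ge5$ and is not a polynomial. We show
that $d=9$.} Its monodromy group $G$ is primitive and solvable. By Galois's theorem
on such groups, $G=V\rtimes H$ acts affinely on $V=\mathbb F_p^n$, with $d=p^n$ and
$H$ irreducible.

Let $\sigma_i$ be the monodromies around the roots of $P_0$. They generate $G$,
satisfy $\sigma_i^2=1$, and have product $\tau^{-1}$, where $\tau$ is the monodromy at
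infinity. Let $f_i$ and $f_\infty$ be the numbers of fixed points of $\sigma_i$ and
$\tau$. A nontrivial $\sigma_i$ has $f_i\le d/p$. The pole $x=\infty$ gives a cycle of
$\tau$ of length $m<d$, with $m\ge2$ if $P_0$ is quartic and $m\ge3$ if it is cubic.
By (A2), the complement $W$ of this cycle is the fixed set of $\tau$ in the first case
and of $\tau^2$ in the second. So $W$ is an affine subspace, of some dimension $k<n$,
and $m=d-p^k$.

At least three $\sigma_i$ are nontrivial. Otherwise $\langle\tau\rangle$ would be
normal, hence transitive, and $m=d$. Counting the roots of $P_1$, which are the points
of weight one, and using (\ref{deg}), we get
\begin{equation}
f_1+f_2+f_3=m+2-f_\infty\qquad\text{or}\qquad f_1+f_2+f_3+f_4=2m+2, \label{count}
\end{equation}
according as three or four $\sigma_i$ are nontrivial. (For a quartic with $\sigma_4=1$
we have used $f_4=d$ and $f_\infty=d-m$.) Since $f_\infty\le p^k\le d/p$, the first
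relation gives $d+2\le5d/p$, so $p\le3$. The second gives $2d+2\le6d/p$, so $p=2$.

The map $\tau$ permutes the $p^{n-k}-1$ nonzero vectors of $V/W$ cyclically, and
$\tau^2=1$ on $W$. If $n-k\ge2$, it has no eigenvalue $\pm1$ on $V/W$, so it splits as
the product of its actions on $W$ and $V/W$. Then $m=p^k(p^{n-k}-1)$ divides the least
common multiple of their orders. If $n-k=1$, then $\tau^{2(p-1)}$ is trivial on $W$
and on $V/W$, so its order divides $p$, and $p^k$ divides $2p$. This leaves three cases:
\begin{itemize}
\item[(i)] $k=0$, $m=d-1$ and $f_\infty=1$;
\item[(ii)] $p=2$, $k=1$, $m=d-2$ and $f_\infty=0$;
\item[(iii)] $(d,m)=(8,4)$ or $(9,6)$.
\end{itemize}
In (i) and (ii) the sums (\ref{count}) equal $d$ for three terms and $2d$ for four.

Suppose that $p=2$. Then $H$ contains a transvection $\sigma$. For $d=8$ this holds
because $H$ is generated by involutions, and every involution of $GL_3(\mathbb F_2)$
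is a transvection. For $d\ge16$, (\ref{count}) gives a nontrivial $\sigma_i$ with
$f_i>d/4$, which therefore fixes a hyperplane.

The Fitting subgroup $\Phi$ of $H$ is nilpotent, has odd order since $H$ is
irreducible, and contains its centralizer since $H$ is solvable. So some commutator
$g$ of $\sigma$ with an element of $\Phi$ is nontrivial. It has odd order and is a
product of two transvections. Hence it has order three, and $L=(g-1)V$ is a plane on
which it is irreducible. Let $g'$ be a conjugate of $g$ whose plane $L'$ differs from
$L$. The elements $g,g'\in\Phi$ generate a $3$-group preserving $L+L'$. They commute on
this space, because the Sylow $3$-subgroups of $GL_4(\mathbb F_2)$ have order nine.
So $g$ preserves $L'$, and $(g-1)L'\subset L\cap L'=0$. It follows that the conjugates
of $L$ form a direct sum, which is $V$ by irreducibility.

Thus $n\ge4$ is even, and $H$ preserves the set of $3n/2$ nonzero vectors in these
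planes. But the orbits of the linear part of $\tau$ on nonzero vectors have length
$2^n-1$ in (i), and lengths $1,\,2^{n-1}-1,\,2^{n-1}-1$ in (ii). This is impossible,
since $1<3n/2<2^{n-1}-1$.

So $p=3$, and exactly three $\sigma_i$ are nontrivial. In (iii), $f_1+f_2+f_3<9$, so
one of them has a single fixed point and linear part $-1$. Modulo $-1$, the group $H$
is then generated by two elements of order at most two, and $-1$ together with the
linear part of $\tau$ generates an abelian normal subgroup. Since $\tau$ has order six
and fixes a point of $W$, this gives a normal subgroup of $H$ of order three, against
irreducibility.

In (i), every $f_i$ equals $d/3$, so the $\sigma_i$ are reflections in hyperplanes.
These have no common point, so their three linear forms are dependent. The common
kernel of the forms is $H$-invariant, hence zero. Therefore $n=2$ and $d=9$.

\medskip
\emph{Fourth, we identify this last mapping with $S$.} After affine changes,
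$R_1=f(x)/x$ with $f$ monic of degree nine. The roots of $f(x)-zx$ are labelled by the
plane $\mathbb F_3^2$. Its origin, fixed by $\tau$, is the root which is $O(1/z)$ at
infinity. The other eight are asymptotic to the values of $z^{1/8}$.

The twelve lines of the plane form a covering of the $z$-sphere, connected because $G$
is doubly transitive. Each reflection acts on them by four transpositions, and $\tau$
has cycles of lengths eight and four. By Riemann-Hurwitz the covering has genus zero.
Choose a coordinate $w$ on it which is $\infty$ at the long cycle and $0$ at the short
one. The elementary symmetric functions $e_1,e_2,e_3$ of the three roots on a line are
Laurent polynomials in $w$.

Near $w=0$ the line has the form $\{0,u,\tau^4u\}$ and $w$ is of order $z^{-1/4}$.
So $e_1=O(1)$, $e_2=O(1/w)$ and $e_3=O(w^3)$. Near $w=\infty$ the line misses the
origin. An element of order eight in $GL_2(\mathbb F_3)$ satisfies $\tau^2=1\pm\tau$,
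so $1+\tau+\tau^3=0$ holds for $\tau$ or for $\tau^{-1}$. We can therefore scale $w$
so that the three roots are asymptotic to $w,\zeta w,\zeta^3w$, with $\zeta$ a
primitive eighth root of unity. Putting $\epsilon=\zeta+\zeta^3$, we find
\begin{equation*}
e_1=\rho w+\alpha,\qquad e_2=-\bar\rho w^2+\beta w+\kappa+\delta/w,\qquad e_3=-w^3
\end{equation*}
with constants $\alpha,\beta,\kappa,\delta$.

The four directions form an intermediate covering, totally ramified over infinity.
A coordinate $v$ on it with its pole there has a double pole at $w=\infty$ and a
simple one at $w=0$. It can thus be taken in the form (\ref{v}), for some $a$ and
$b\ne0$. The power sums $t_j=\sum_iw_i^j$ over three parallel lines are
\begin{gather*}
t_{-2}=v^2/b^2+2a/b,\qquad t_{-1}=v/b,\qquad t_1=a,\qquad t_2=2v+a^2,\\
t_3=3av+a^3-3b,\qquad t_4=2v^2+4a^2v+a^4-4ab,\qquad t_5=5av^2+O(v).
\end{gather*}
Let $M_j(w)$ be the $j$-th power sum of the roots on a line. Parallel lines partition
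the plane, so $\sum_iM_j(w_i)$ is a power sum of the roots of $f(x)-zx$. For $j\le7$
it is independent of $z$, and hence of $v$.

Newton's formulas give $M_2=w^2+\dots-2\delta/w$, whence $\delta=b$. Next,
\begin{align*}
M_3&=\rho w^3+3(\epsilon\alpha-\rho\beta)w^2+\dots-3\alpha b/w,\\
M_5&=\bar\rho w^5-5(\bar\rho\alpha+\epsilon\beta)w^4+\dots+5\alpha b^2/w^2 .
\end{align*}
The coefficient of $v$ in the first sum and that of $v^2$ in the second give
\begin{equation*}
\rho a+\rho^2\alpha-2\rho\beta=0,\qquad \bar\rho a+\rho^2\alpha-2\epsilon\beta=0,
\end{equation*}
so $\beta=\epsilon a$ and $\alpha=\rho a$. With these values,
\begin{equation*}
M_4=-w^4+4\epsilon aw^3+(2\bar\rho^2a^2-4\epsilon\kappa)w^2+\dots
+4b(\kappa-\rho^2a^2)/w+2b^2/w^2 ,
\end{equation*}
and the coefficient of $v$ in its sum is $-4\rho(a^2+\rho\kappa)$. Writing $a=\rho h$,
we get $\kappa=-\rho h^2$. The cubic of a line is therefore exactly (\ref{C}), and
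(\ref{norm}) shows that $R_1-S$ is constant. The theorem is proved.

\medskip
Let us draw some consequences. The first is that \emph{the exceptional family cannot
be omitted}. Call $R$ a reduction of $P$ if $P=R^*\Omega$ with $\Omega$ a cubic or
quartic with simple roots. If one exists, the periods of $s=\int dx/\sqrt P$, taken
from a root of $P$, form a lattice $\Lambda$, and $\wp(s;\Lambda)=R_{\min}(x)$ is a
reduction. Any other is an even $\Lambda$-periodic elliptic function of $s$, hence a
rational function of $R_{\min}$. For $N\ge5$ we have $\deg R_{\min}>1$, so an
indecomposable reduction equals $R_{\min}$ up to a M\"obius map.

Now $S$ is indecomposable, since a composite of two cubic maps with only two poles has
both pole orders divisible by three. So every reduction of (\ref{ten}), or of its
companion of degree $18$, has degree divisible by nine. On the other hand $N-2$ is a
power of two. By (\ref{deg}), a chain avoiding $S$ would have total degree $2^j$ or
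$3\cdot2^j$.

The second consequence is that \emph{a real $P$ never has a chain starting with $S$}.
Suppose that $P=Q^*P_1$ and $P_1=S^*P_0$, with $Q$ a polynomial. Conjugating the
coefficients gives $P=\bar Q^*\bar P_1$. In a suitable local coordinate $u$ at
infinity, $dx^2/P=u^{N-4}du^2$, so its local symmetries form a cyclic group of order
$N-2$. The local deck groups of $Q$ and $\bar Q$ are subgroups of equal order, and so
coincide. Hence $\bar Q=\lambda\circ Q$ with $\lambda$ affine.

Then $S$ and $\bar S\circ\lambda$ are indecomposable reductions of $P_1$. They agree up
to an affine map, and $\lambda(0)=0$. Since (\ref{S}) is homogeneous when $x,h,b$ have
degrees $1,1,3$, two functions (\ref{S}) with opposite $\epsilon$ would differ by a
constant. But the coefficients $S_j$ of $x^j$ satisfy
$16S_6/S_7^2=6-3\rho^{-3}$ if $S_7=-4\rho^2h$ is nonzero, and
$S_5^3/S_{-1}=-64\rho^3$ otherwise. Both values change with the sign of $\epsilon$,
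which is a contradiction.

The theorem also shows how few the solvable equations are. If $N-2\ge5$ is prime,
(\ref{deg}) allows only a single Chebyshev step from a cubic. So \emph{for
$N=7,9,13,15,\dots$ the first family in (\ref{cheb}) is the only one}, up to affine
changes of $F$. In general the composite $R=R_1\circ\dots\circ R_r$ has degree at most
$4(N-2)$ and is branched only over infinity and the roots of $P_0$. Each $P_0$ thus has
finitely many such $R$, up to affine changes of $x$. These changes add two parameters,
and affine changes of $z$ remove two. Hence the closed-form equations with simple roots
depend on at most five parameters for even $N$. For odd $N$, where $P_0$ must be cubic,
they depend on at most four. The families (\ref{cheb}), with affine changes of $F$,
attain both bounds.

Finally, in a mechanical or field model the potential $U$ is fixed and the energy $E$
varies. We claim that \emph{if $U$ is a polynomial of degree $N\ge5$, then
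$(F')^2=E-U(F)$ has nonconstant closed-form solutions for infinitely many $E$ if and
only if $N=6$ and $U$ is even after a translation of $F$}. For an even sextic, $F^2$
satisfies a quartic equation at every energy.

Conversely, only finitely many $E$ give multiple roots. The energies at which $E-U$ has
a reduction of degree at most $4(N-2)$ form a constructible subset of $\mathbb C$. By
the theorem it is infinite, so it contains all large $E$. At these energies the periods
of $dx/\sqrt{E-U}$ lie in a lattice. Take $U$ monic and without a term $x^{N-1}$.
Define $x(T)=\sum_{k\le1}x_kT^k$ near infinity by $U(x(T))=T^N$ and $x_1=1$. Put
$E=T^N$ and $\zeta=e^{2\pi i/N}$. We integrate between the roots $x(\zeta^jT)$ and
$x(\zeta^{j+1}T)$, using the beta integral
\begin{equation*}
\int_0^{2\pi}\frac{e^{i\mu\phi}\,d\phi}{\sqrt{1-e^{i\phi}}}
=\frac{2\pi^{3/2}e^{i\pi\mu}}{\Gamma(1-\mu)\,\Gamma(\frac12+\mu)} .
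\end{equation*}
Up to a common nonzero factor, this gives the periods $J(\zeta^jT)$, where
\begin{equation*}
J(T)=\sum_{k\le1}\frac{k\,x_k\,e^{i\pi k/N}}{\Gamma(1-\frac kN)\,\Gamma(\frac12+\frac kN)}\,T^k .
\end{equation*}
For each large $T$ there is a nontrivial integer relation
$n_0J(T)+n_1J(\zeta T)+n_2J(\zeta^2T)=0$. There are only countably many relations, so
one of them holds identically. Its term $k=1$ shows that $\zeta$ has degree at most two
over $\mathbb Q$. Hence $N=6$, and $(n_0,n_1,n_2)$ is proportional to $(1,-1,1)$. The
terms $k=-2$ and $k=-4$ now force $x_{-2}=x_{-4}=0$. If $U_j$ are the coefficients of
$U$, series inversion gives $x_{-2}=-U_3/6$, and $x_{-4}=-U_1/6$ once $U_3=0$. Thus $U$
is even, as claimed.

The even sextic from which \cite{dhb} starts is therefore the only polynomial model
beyond the quartic that is solvable in closed form at every energy. We have not
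classified the solutions at the finitely many energies where $E-U$ has a multiple
root, which include the kinks.

\end{document}
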